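\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
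\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{The integral Chow ring of $\Mbar_{1,n}$ for $n\le 10$ via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral Chow ring of the stack of stable $n$-pointed curves of genus one is known for $n\le 6$, and over $\CC$ it is not finitely generated for $n\ge 11$. We determine it for all $n\le 10$. It is generated by the Hodge class and boundary classes, and a relation holds if and only if it holds rationally and in an explicit list of rings indexed by set partitions with at most four blocks. We also give a closed formula for the torsion subgroup in every degree. The main ingredient is an integral form of Poincar\'e duality for Deligne--Mumford stacks with a faithful line bundle and the Chow--K\"unneth generation property.
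\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be a perfect field of characteristic different from $2$ and $3$, and let $\Mbar_{1,n}$ be the stack of stable $n$-pointed curves of genus one over $k$. Its integral Chow ring contains the following classes:
\begin{enumerate}
\item the first Chern class $\lambda$ of the Hodge bundle;
\item for each set $S$ of at least two markings, the divisor $D_S$ of curves with a rational tail marked by $S$;
\item for each \emph{necklace} $\sigma$, the class $\nu_\sigma$ of the closure of the locus of cycles of rational curves marked according to $\sigma$.
\end{enumerate}
Here a necklace is a partition of the markings into at least two blocks, cyclically ordered up to reversal.

The ring $\CH^*(\Mbar_{1,n})$ has been computed for $n\le 6$ \cite{BDL2}. For $n\ge 11$ the complex moduli space carries a nonzero holomorphic $11$-form, so its group of zero-cycles is uncountable \cite{Roitman} and no finite description exists. This work treats all $n\le 10$ at once, and so settles the remaining cases $n=7,8,9,10$.

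To state the result, put $(N_1,N_2,N_3,N_4)=(24,24,12,4)$. For a partition $\pi$ of the markings into $r\le 4$ blocks, define
\[
R_\pi=(\ZZ/N_r)[\lambda^{\pm1}]\otimes\bigotimes_{B\in\pi,\ |B|\ge 2}\CH^*(\overline M_{0,B\cup\{\bullet\}}).
\]
The genus zero factors are presented in \cite{Keel}. Let $\rho_\pi:\ZZ[\lambda,D_S,\nu_\sigma]\to R_\pi$ be the $\ZZ[\lambda]$-algebra map given by
\[
\rho_\pi(D_S)=\begin{cases}D_S& S\subsetneq B\in\pi,\\ -\lambda-\psi_\bullet& S=B\in\pi,\\ 0&\text{otherwise,}\end{cases}
\qquad
\rho_\pi(\nu_\sigma)=\begin{cases}\frac12N_r\lambda^2&\text{\parbox{5.2cm}{if $\sigma$ has two blocks, each a union of at most two blocks of $\pi$,}}\\[2mm] 0&\text{otherwise.}\end{cases}
\]
In the first formula, $D_S$ and $\psi_\bullet$ on the right are the boundary and cotangent classes of $\overline M_{0,B\cup\{\bullet\}}$.

\begin{customthm}{A}\label{thm:A}
For $n\le 10$ we have
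\[
\CH^*(\Mbar_{1,n})=\frac{\ZZ[\lambda,D_S,\nu_\sigma]}{I_\QQ\cap\bigcap_{|\pi|\le 4}\ker\rho_\pi},
\]
where $I_\QQ$ is the ideal of polynomials whose intersection numbers with all boundary strata, including $\Mbar_{1,n}$ itself, vanish. It is the ideal of relations in the rational Chow ring.
\end{customthm}

The ideal $I_\QQ$ does not depend on $k$, and it is well understood: by Petersen's theorem \cite{Petersen}, the rational relations among strata are generated by the WDVV relation and Getzler's relation \cite{Getzler}. Theorem \ref{thm:A} describes the ideal of integral relations as an intersection of explicit ideals. We do not give a minimal set of generators for it.

\subsection{Integral Poincar\'e duality}
The difficulty in computing an integral Chow ring from a stratification is to show that no torsion relation has been missed. We resolve it by a general duality theorem.

Call a line bundle $L$ on a stack $X$ \emph{faithful} if every stabilizer acts faithfully on its fibre. Say that $X$ has the \emph{Chow--K\"unneth generation property} (CKgP) if $\CH^*(X)\otimes\CH^*(T)\to\CH^*(X\times T)$ is surjective, with integer coefficients, for every smooth projective $T$. Put $\Lambda=\ZZ[\lambda]$ and $K=\QQ[\lambda^{\pm1}]$.

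\begin{customthm}{B}\label{thm:B}
Let $X$ be a smooth, proper, irreducible Deligne--Mumford stack of dimension $n$ over a perfect field, with projective coarse space and with the CKgP. Let $L$ be a faithful line bundle on $X$, and let $\lambda$ act on $M=\CH^*(X)$ by $c_1(L)$. Then $M$ is a finitely generated $\Lambda$-module, and there is a $\Lambda$-linear map $\tr:M\to K/\Lambda$ of degree $-n-1$ such that:
\begin{enumerate}
\item $\tr(\alpha)=\lambda^{j-n-1}\int_X\alpha\lambda^{n-j}$ for $\alpha\in M^j$ with $j\le n$;
\item the pairing $(\alpha,\beta)\mapsto\tr(\alpha\beta)$ induces an isomorphism $M\to\Hom_\Lambda(M,K/\Lambda)$.
\end{enumerate}
\end{customthm}

In particular, a torsion class that is killed by a power of $\lambda$ is zero. In genus one the duality also produces the numbers $N_r$: they are the denominators of $(r-1)!/24$.

\subsection{Torsion calculation}
Let $\cK_n$ be the Hassett space \cite{Hassett} on which all $n$ markings may collide. Lowering the number of markings that may collide gives a sequence of blow-ups from $\cK_n$ to $\Mbar_{1,n}$. It expresses $\CH^*(\Mbar_{1,n})$ as an explicit sum of shifted copies of the groups $\CH^*(\cK_r)$ with $r\le n$ (Proposition \ref{prop:tower}). It therefore suffices to describe the torsion for $\cK_n$. With $m=n-1$, define integers $h_i$ and $g_i$ by
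\begin{align*}
\sum_i h_it^i&=(1+t)^m+\sum_{s=2}^m\ \sum_{0\le 2e\le s-2}\binom ms\left[\binom{s-1}{e}-\binom{s-1}{3e-s+1}\right]t^{s-1-e}(1+t)^{m-s},\\
g_i&=\sum_{e\ge1}2^{e-1}\binom m{2e}\binom{m-2e}{i-e}.
\end{align*}

\begin{customthm}{C}\label{thm:C}
For $n\le 10$, the torsion subgroup of $\CH^j(\cK_n)$ is
\[
(\ZZ/8)^{a_j}\oplus(\ZZ/4)^{b_j}\oplus(\ZZ/2)^{c_j}\oplus(\ZZ/3)^{q_j},
\]
where
\[
a_j=\sum_{i\le j-2}\binom mi,\qquad b_j=\sum_{i\le j-1}\left(h_i-\binom mi\right)-g_{j-1},\qquad c_j=\sum_{i>n-j}h_i-a_j-b_j,
\]
and $q_j$ is the number of vectors in $\{0,1,2\}^m$ whose sum is even and at most $2j-4$.
\end{customthm}

The ranks are given by the known Betti numbers \cite{Getzler2}, so this determines every Chow group of $\Mbar_{1,n}$. The same descriptions apply to integral cohomology.

\begin{customcor}{D}\label{cor:D}
Over $\CC$, the cycle class map $\CH^*(X)\to H^*(X,\ZZ)$ is an isomorphism for every $X$ as in Theorem \ref{thm:B}, and in particular for $\Mbar_{1,n}$ with $n\le 10$.
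\end{customcor}

\subsection{Related work}
The genus zero case is due to Keel \cite{Keel}. In genus one, the ring was found by Edidin--Graham for $n=1$ \cite{EG}, by Di Lorenzo--Pernice--Vistoli and Inchiostro for $n=2$ \cite{DLPV,Inchiostro}, and by Bishop for $n=3$ \cite{Bishop2}. Battistella--Di Lorenzo treated $n\le 4$ by weighted blow-ups of Smyth's compactifications \cite{BDL1}, and $n\le 6$ by patching on a stack of Gorenstein curves \cite{BDL2}. These stacks become singular at $n=7$. Newman \cite{Newman} approaches small $n$ through higher Chow groups. The rational Chow rings for $n\le10$ were studied by Belorousski \cite{Belorousski}, and the integral Chow rings of the open parts $\M_{1,n}$ were computed in this range by Bishop \cite{Bishop1}. Section \ref{sec:gen} adapts their use of plane cubics.

Chow--K\"unneth properties are studied integrally by Totaro \cite{Totaro}, and rationally for moduli of curves by Canning--Larson \cite{CL}. The proof of Theorem \ref{thm:B} combines the decomposition of the diagonal used there with the motivic Bia{\l}ynicki-Birula decomposition, as in \cite{Brosnan}. The statement is related to equivariant Poincar\'e duality in topology \cite{AFP}. The rings $R_\pi$ reflect the twisted sectors described by Pagani \cite{Pagani}. Section \ref{sec:inv} concerns modular vector invariants, for which see \cite{CSW}.

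\subsection{Future directions}
It would be useful to extract a short list of generating relations from Theorem \ref{thm:A}. In higher genus the stabilizers are no longer cyclic, and an analogue of Theorem \ref{thm:B} would have to involve a faithful vector bundle of higher rank.

\subsection{Notes to the reader}
Chow groups are those of \cite{EG}, with integer coefficients. Binomial coefficients with negative lower index are zero, as are graded pieces and filtration steps of negative index.

\section{Background on pointed curves of genus one}\label{sec:background}

\subsection{Hassett spaces}
The \emph{core} of a nodal curve of genus one is its smallest subcurve of genus one. It is smooth or a cycle of rational curves. Giving weight $1/n$ to every marking defines the Hassett space $\cK_n$. It parametrizes curves equal to their core, with $n$ smooth points, not necessarily distinct, that meet every component. Both $\cK_n$ and $\Mbar_{1,n}$ are smooth and proper of dimension $n$, with projective coarse spaces \cite{Hassett}. We write $\cK_n^\circ\subset\cK_n$ for the locus where the points are distinct.

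On $\cK_n$ the relative dualizing sheaf is pulled back from the Hodge bundle. Hence the divisor $d_{ab}$ on which the markings $a$ and $b$ agree has normal bundle $-\lambda$. A partition $\pi$ into $r$ blocks defines a diagonal $\Delta_\pi\cong\cK_r$, whose class is a product of $n-r$ divisors $d_{ab}$. The classes $\nu_\sigma$ are defined on $\cK_n$ as they are on $\Mbar_{1,n}$.

On both stacks $\lambda$ is pulled back from $\Mbar_{1,1}$, where $\int\lambda=1/24$. The divisor of curves with singular core has class $12\lambda$, and $\lambda$ is torsion on it.

\begin{lemma}\label{lem:faithful}
The Hodge bundle is faithful on $\Mbar_{1,n}$ and on $\cK_n$. There are no nontrivial stabilizers on $\cK_r^\circ$ for $r\ge5$, nor at curves whose core has at least three components.
\end{lemma}
\begin{proof}
An automorphism is trivial on the rational tails, and fixes a smooth point on each component of the core. If the core is smooth, a nontrivial such automorphism acts nontrivially on differentials and has at most four fixed points. If the core is a cycle, a nontrivial such automorphism exists only when there are one or two components. It is then $u\mapsto u^{-1}$ on each component, so it acts by $-1$ on differentials and fixes at most four smooth points.
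\end{proof}

\subsection{Strata}\label{sec:strata}
We stratify $\Mbar_{1,n}$ by dual graphs, and $\cK_n$ by dual graphs and collisions. Smoothing parameters of nodes and differences of colliding points are independent local coordinates. So the class of the closure of a stratum is a product of divisors $D_S$, respectively $d_{ab}$, with one of the classes $1$, $12\lambda$ or $\nu_\sigma$, according to the shape of the core.

We also use a coarser stratification, indexed by the partition $\pi$ that records which markings lie over the same point of the core. If $\pi$ has $r$ blocks, the stratum is
\[
U_\pi=\cK_r^\circ\subset\cK_n,\qquad\text{respectively}\qquad U_\pi=\cK_r^\circ\times\prod_{B\in\pi,\ |B|\ge2}\overline M_{0,B\cup\{\bullet\}}\subset\Mbar_{1,n}.
\]
The Euler class of its normal bundle is $(-\lambda)^{n-r}$, respectively $\prod_B(-\lambda-\psi_\bullet)$.

\section{Integral Poincar\'e duality}\label{sec:duality}
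In this section $X$ and $L$ are as in Theorem \ref{thm:B}. The stabilizers of $X$ are \'etale subgroups of $\Gm$, so $X$ is tame.

\subsection{Relevant results}
\begin{theorem}[\cite{Bergh}, {\cite[Theorem E]{BR}}]\label{thm:res}
A variety with tame finite quotient singularities over a perfect field is made smooth by a sequence of blow-ups that is functorial for smooth morphisms.
\end{theorem}

\begin{theorem}[\cite{BB,Hesselink}]\label{thm:BB}
Let $\Gm$ act on a smooth projective variety. Each component $F_i$ of the fixed locus is smooth. The sets $W_i^+$ and $W_i^-$ of points flowing to $F_i$ as $z\to0$ and as $z\to\infty$ are smooth and locally closed, and they meet transversally along $F_i$. The limit maps $W_i^\pm\to F_i$ are equivariantly Zariski locally trivial fibrations in affine spaces.
\end{theorem}

The weights of an ample linearized line bundle, with a suitable sign, give integers $\mu_i$ that increase strictly from the limit at $0$ to the limit at $\infty$ of each nonconstant orbit. The closure of $W_i^+$ lies in the union of $W_i^+$ and the $W_l^+$ with $\mu_l>\mu_i$. The opposite inequality holds for $W_i^-$.

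\subsection{A symmetric presentation}
For a smooth projective $F$, the ring of correspondences $\CH^*(F\times F)[\lambda]$ acts on $\CH^*(F\times T)[\lambda]$ for every smooth projective $T$. Transposition, denoted by a star, is the adjoint for the form $(x,y)=\deg(xy)\in\Lambda$ on $\CH^*(F)[\lambda]$. The next proposition does not use the CKgP.

\begin{proposition}\label{prop:pres}
There are a smooth projective $F$, possibly disconnected, and a correspondence $\Phi=\Phi^*\in\CH^*(F\times F)[\lambda]$ with the following properties.
\begin{enumerate}
\item For every smooth projective $T$ there is an exact sequence, compatible with exterior products,
\[
\CH^*(F\times T)[\lambda]\xrightarrow{\ \Phi\ }\CH^*(F\times T)[\lambda]\xrightarrow{\ v\ }\CH^*(X\times T)\to0.
\]
\item $\Phi$ is invertible after tensoring with $K$.
\item There is a $\Lambda$-linear map $\tr:\CH^*(X)\to K/\Lambda$ of degree $-n-1$ that satisfies Theorem \ref{thm:B}(1) and
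\[
\tr\big(v(x)v(y)\big)=(\Phi^{-1}x,y)\bmod\Lambda\qquad\text{for }x,y\in\CH^*(F)[\lambda].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the complement of the zero section of $L$, with the scaling action of $G=\Gm$. Then $X=[Y/G]$, and we identify $\Lambda$ with $\CH^*(BG)$. As $L$ is faithful, $Y$ is a smooth open subvariety of the coarse space of $\PP(L\oplus\cO)$. This coarse space is projective with tame quotient singularities, and we resolve it by Theorem \ref{thm:res}. By functoriality, the action of $G$ lifts and $Y$ is not modified.

Let $W$ be the complement of the preimage of the section at infinity, and let $C\subset W$ be the preimage of the zero section. Thus $W$ is smooth of dimension $n+1$, $C$ is projective, and $W\setminus C=Y$. Put $F=W^G=\bigsqcup F_i$. Every point of $W$ has a limit in $W$ at $0$, and it has one at $\infty$ exactly when it lies in $C$. So
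\[
W=\bigsqcup W_i^+,\qquad C=\bigsqcup W_i^-.
\]
Let $u\in\CH^G_*(C\times F)$ and $v\in\CH_*^G(W\times F)$ be the sums of the closures of the graphs of the limit maps $W_i^-\to F_i$ and $W_i^+\to F_i$. By excision and homotopy invariance along the filtrations by $\mu_i$, they induce surjections
\[
u:\CH^*(F\times T)[\lambda]\to\CH_*^G(C\times T),\qquad v:\CH^*(F\times T)[\lambda]\to\CH_*^G(W\times T).
\]

For $\xi\in\CH^G_*(C\times T)$ and $\eta\in\CH_*^G(W\times T')$, let $\langle\xi,\eta\rangle\in\CH^*(T\times T')[\lambda]$ be obtained by intersecting in $W$ and pushing forward along the projective scheme $C$. The closures of $W_i^-$ and $W_l^+$ are disjoint unless $\mu_l<\mu_i$ or $l=i$. When $l=i$ they meet only along $F_i$, and transversally. Hence the correspondence $\langle u,v\rangle$ is triangular with identities on the diagonal, so it is invertible. After composing $v$ with the inverse, we have $\langle u,v(x)\rangle=x$ for all $x$. In particular $v$ is bijective.

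Let $\iota:C\to W$ be the inclusion, and put $\Phi=\langle u,\iota_*u\rangle$. It is symmetric because the intersection product on $W$ with supports in $C$ is commutative. We have $\iota_*u(x)=v(\Phi x)$, so (1) is the excision sequence of $C\times T\subset W\times T$.

The rational Chow groups of the Deligne--Mumford stack $X\times F$ vanish in large degree, so $\CH^*(X\times F)\otimes_\Lambda K=0$. By (1) with $T=F$, the correspondence $\Phi$ has a right inverse over $K$. Its transpose is a left inverse. This proves (2).

Define $\int_W:\CH_*^G(W)\to K$ by $\int_Wv(x)=\int_Cu(\Phi^{-1}x)$. It satisfies $\int_W\iota_*\xi=\int_C\xi\in\Lambda$, so it descends to a map $\tr:\CH^*(X)\to K/\Lambda$ of degree $-n-1$. The projection formula gives
\[
\int_Wv(x)v(y)=\langle u(\Phi^{-1}x),v(y)\rangle=(\Phi^{-1}x,y).
\]
By $\Lambda$-linearity it suffices to check Theorem \ref{thm:B}(1) for $j=n$, and then for the class $\alpha$ of a closed point, since such classes span $\CH^n(X)_\QQ$. Suppose that the point has residue field $k'$ and stabilizer of order $r$, so that $\int_X\alpha=[k':k]/r$. The closure of the corresponding orbit in $W$ has normalization $\Aff^1_{k'}$, on which $G$ acts with weight $r$. The origin has equivariant class $\pm r\lambda$, so $\tr(\alpha)=\pm[k':k]/(r\lambda)$, with a sign independent of the point. If the sign is negative, we replace $\Phi$ and $\tr$ by their negatives.
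\end{proof}

\subsection{The duality theorem}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $H=\CH^*(F)[\lambda]$ and $H_K=H\otimes_\Lambda K$, so that $M=H/\Phi H$. Apply Proposition \ref{prop:pres}(1) with $T=F$ to the identity correspondence. By the CKgP, its image in $\CH^*(X\times F)$ is a finite sum of exterior products. So there are a correspondence $s$ and elements $a_i,b_i\in H$ with
\begin{equation}\label{eq:diag}
x=\Phi sx+\sum_i(x,a_i)b_i,\qquad x=s^*\Phi x+\sum_i(x,b_i)a_i
\end{equation}
for all $x$ in $H$ or $H_K$. The second identity is the transpose of the first. The first shows that the $b_i$ generate $M$. It remains to prove (2).

\emph{Injectivity.} Suppose that $x\in H$ satisfies $(\Phi^{-1}x,y)\in\Lambda$ for all $y\in H$. Then
\[
z=s^*x+\sum_i(\Phi^{-1}x,b_i)a_i
\]
lies in $H$, and its image in $H_K$ is $\Phi^{-1}x$ by \eqref{eq:diag}. Thus $x'=x-\Phi z$ vanishes in $H_K$, so $(x',a_i)=0$ for all $i$. By \eqref{eq:diag} again, $x'=\Phi sx'$. Hence $x\in\Phi H$.

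\emph{Surjectivity.} Let $f:H\to K/\Lambda$ be $\Lambda$-linear and zero on $\Phi H$. Choose lifts $f_i\in K$ of $f(b_i)$, and put $\xi=\sum f_ia_i\in H_K$. By \eqref{eq:diag}, $f(y)\equiv(\xi,y)$ modulo $\Lambda$ for all $y\in H$. In particular $(\Phi\xi,y)=(\xi,\Phi y)\in\Lambda$. So $x=\sum_i(\Phi\xi,a_i)b_i$ lies in $H$, and \eqref{eq:diag} gives $\Phi^{-1}x=\xi-s\Phi\xi$. Finally $(s\Phi\xi,y)=(\Phi\xi,s^*y)\in\Lambda$. Therefore $(\Phi^{-1}x,y)\equiv f(y)$ for all $y\in H$.
\end{proof}

\begin{definition}
Let $A=A(X)$ be the degree zero part of $M[\lambda^{-1}]$. It is a finite ring, because $M$ is finitely generated and is torsion in large degree. Let $A_j\subset A$ be the image of $\lambda^{-j}M^j$. In nonnegative degrees $K/\Lambda$ is $\QQ/\ZZ$, so $\tr$ induces a map $\tau:A\to\QQ/\ZZ$. For $\alpha\in M^j$ with $j\le n$ we have
\begin{equation}\label{eq:tau}
\tau(\alpha/\lambda^j)=\int_X\alpha\lambda^{n-j}\bmod\ZZ.
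\end{equation}
\end{definition}

\begin{corollary}\label{cor:detect}
In the setting of Theorem \ref{thm:B}:
\begin{enumerate}
\item a class $\alpha\in M^j$ is torsion if and only if $\int_X\alpha\beta=0$ for all $\beta\in M^{n-j}$;
\item the pairing $(a,b)\mapsto\tau(ab)$ on $A$ is perfect;
\item the map $\alpha\mapsto\alpha/\lambda^j$ identifies the torsion subgroup of $M^j$ with the orthogonal complement $A_{n-j}^\perp$.
\end{enumerate}
In particular, $M\to M_\QQ\times M[\lambda^{-1}]$ is injective.
\end{corollary}
\begin{proof}
Theorem \ref{thm:B} identifies $M^j$ with the $\Lambda$-linear maps $f:M\to K/\Lambda$ of degree $j-n-1$. Such a map takes values in $\QQ$ on $M^i$ for $i\le n-j$, and in $\QQ/\ZZ$ for larger $i$. Since $M$ is finitely generated, $f$ is torsion if and only if it vanishes on $M^i$ for all $i\le n-j$. Multiplication by $\lambda$ is bijective between the negative degrees of $K/\Lambda$, so this is equivalent to vanishing on $M^{n-j}$. This is (1).

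Multiplication by $\lambda$ is also bijective between the nonnegative degrees of $K/\Lambda$. So the torsion maps $f$ correspond to the homomorphisms $A\to\QQ/\ZZ$ that vanish on $A_{n-j}$, and $\alpha$ corresponds to $b\mapsto\tau(b\,\alpha/\lambda^j)$. Taking $j$ large gives (2), and then (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The filtrations used in Proposition \ref{prop:pres} show that $u$ and $v$ identify $H^*(F,\ZZ)[\lambda]$ with the equivariant Borel--Moore homology of $C$ and of $W$. The identities \eqref{eq:diag} hold in cohomology, since they are identities of correspondences. If $\Phi x=0$, then $x$ vanishes over $K$, so $(x,b_i)=0$ and hence $x=0$. The long exact sequence of $C\subset W$ now identifies $H^*(X,\ZZ)$ with the cokernel of $\Phi$, which is generated by the algebraic classes $b_i$. The pairing $\tr(\alpha\beta)$ factors through this cokernel, so the cycle class map is also injective. The hypotheses for $\Mbar_{1,n}$ are verified in Lemma \ref{lem:faithful} and Proposition \ref{prop:gen}.
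\end{proof}

\section{Generators of the Chow ring}\label{sec:gen}
Call a locally closed substack $U$ of one of our moduli stacks \emph{elementary} if $\CH^*(T)[\lambda]\to\CH^*(U\times T)$ is surjective for every smooth projective $T$. This holds if $U$ is open in an affine space bundle over an open subset of an affine space. It also holds if $U$ is open in the quotient of a representation of $\Gm$ or $\mu_2$, provided that the Hodge bundle generates the character group.

Let $\cE^m$ be the $m$-th fibre power of the universal elliptic curve $\cE\to\M_{1,1}$. It is the locus of smooth curves in $\cK_{m+1}$, with markings $P_0=0,P_1,\dots,P_m$. A primitive vector $\chi\in\ZZ^m$ defines a homomorphism $\cE^m\to\cE$, whose kernel $Z_\chi$ is isomorphic to $\cE^{m-1}$.

\begin{lemma}\label{lem:cubics}
For $m\le 9$, the complement $U$ of a suitable finite union of divisors $Z_\chi$ in $\cE^m$ is elementary.
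\end{lemma}
\begin{proof}
For $m\le2$, use the equation $y^2=x^3+ax+b$ and remove the loci $P_i=0$ and $P_1=\pm P_2$. Then $U$ is open in the quotient by $\Gm$ of the affine space with coordinates $(a,b)$, $(a,x_1,y_1)$ or $(x_1,y_1,x_2,y_2)$ respectively.

Let $m\ge3$. Put $q_1=0$, $q_i=P_i$ for $i\ge2$, and $\cH=\cO(2q_1+P_1)$. This identifies $\cE^m$ with the stack of smooth curves of genus one with a divisor class $\cH$ of degree three and $m$ points $q_i$. Remove the following loci:
\begin{itemize}
\item $q_i=q_j$ for $i\ne j$;
\item $\cH\sim q_i+q_j+q_l$, with repeated indices allowed;
\item $3\cH\sim q_1+\dots+q_9$, if $m=9$.
\end{itemize}
Each is the kernel of a primitive vector. Embed the curve in $\PP^2$ by $\cH$. On $U$ the points $q_i$ are distinct, no three are collinear, and no line through two of them is tangent at either. They impose independent conditions on cubics, because $H^1(3\cH-\sum q_i)=0$. Choose coordinates in which $q_1,q_2,q_3$ are the coordinate points. Then the coefficients of $x^2y$, $x^2z$ and $xy^2$ in the equation of the curve are invertible.

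If $m=3$, there is a unique rescaling of the coordinates and the equation that makes these three coefficients $1$. So $U$ is open in $\Aff^4$. If $m\ge4$, we instead require that $q_4=(1:1:1)$ and that the coefficient of $x^2y$ is $1$. The points $q_5,\dots,q_m$ vary in the chart $z\neq0$. The equation then satisfies $m+1$ independent affine linear conditions. So $U$ is open in an affine space bundle over an open subset of $\Aff^{2(m-4)}$.
\end{proof}

\begin{lemma}\label{lem:open}
For $m\le9$ and $T$ smooth projective, $\CH^*(\cE^m\times T)$ is generated over $\CH^*(T)[\lambda]$ by the divisors $d_{ab}$. Hence $\M_{1,r}$ is elementary for $r\le10$.
\end{lemma}
\begin{proof}
Let $\theta\in\mathrm{Pic}(\cE)$ be the sum of $\lambda$ and the zero section. It is symmetric and trivial along the zero section. By the theorem of the cube, $\chi\mapsto\chi^*\theta$ is a quadratic function on $\ZZ^m$. For primitive $\chi$ we have $[Z_\chi]=\chi^*\theta-\lambda$. So the $\Lambda$-algebra $Q_m$ generated by the $d_{ab}$ contains every $[Z_\chi]$ and is stable under $\mathrm{GL}_m(\ZZ)$. It follows that $Q_m$ restricts onto $Q_{m-1}$ on each $Z_\chi$. By induction on $m$ and the projection formula, every class supported on $Z_\chi\times T$ lies in the subring generated by $Q_m$ and $\CH^*(T)$. We conclude by Lemma \ref{lem:cubics} and excision. The divisors $d_{ab}$ vanish on $\M_{1,m+1}$, which gives the last claim.
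\end{proof}

\begin{proposition}\label{prop:gen}
For $n\le10$, the stacks $\Mbar_{1,n}$ and $\cK_n$ have the CKgP. Their Chow groups are spanned over $\Lambda$ by the classes of closures of strata.
\end{proposition}
\begin{proof}
By excision it suffices to show that every stratum is elementary. A stratum is the product of a space of marked cores with spaces $M_{0,l}$, and the latter are open in affine spaces. Smooth cores are covered by Lemma \ref{lem:open}.

If the core is a cycle, choose a coordinate on each component that puts the nodes at $0$ and $\infty$ and one special point at $1$. The other special points have coordinates $u_i\ne0,1$. With three or more components, the space of marked cores is open in a torus. With one or two components, it is the quotient of such an open set by the involution $u_i\mapsto u_i^{-1}$. This involution is linear in the coordinates $(u_i+1)/(u_i-1)$, and it acts by $-1$ on the Hodge bundle. So the quotient is elementary.
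\end{proof}

Thus Section \ref{sec:duality} applies to $\Mbar_{1,n}$ and $\cK_n$ for $n\le10$, with $L$ the Hodge bundle.

\section{Integral Chow ring of $\Mbar_{1,n}$}\label{sec:ring}

\subsection{Inverting the Hodge class}
The following splitting is the usual Atiyah--Bott argument.

\begin{lemma}\label{lem:split}
For $X=\cK_n$ or $\Mbar_{1,n}$, restriction gives an isomorphism
\[
\CH^*(X)[\lambda^{-1}]\cong\prod_\pi\CH^*(U_\pi)[\lambda^{-1}].
\]
\end{lemma}
\begin{proof}
The Euler classes in \S\ref{sec:strata} become units when $\lambda$ is inverted, since $\psi_\bullet$ is nilpotent. Suppose that $i:Z\to X'$ is a smooth closed substack for which $i^*i_*$ is invertible. Then the excision sequence splits, and restriction identifies the localized Chow ring of $X'$ with the product of those of $Z$ and $X'\setminus Z$. Apply this as the strata $U_\pi$ are added in order of decreasing number of blocks.
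\end{proof}

Let $e_\pi\in A(\cK_n)$ be the idempotent of the factor $U_\pi$, and put $\epsilon_\pi=[\Delta_\pi]/(-\lambda)^{n-|\pi|}$. Writing $\pi'\ge\pi$ when $\pi'$ is coarser than $\pi$, we have $\epsilon_\pi=\sum_{\pi'\ge\pi}e_{\pi'}$.

\begin{proposition}\label{prop:A}
For $n\le10$ we have $A(\cK_n)=\prod_{|\pi|\le4}\ZZ/N_{|\pi|}$, and $\tau(e_\pi)$ has order $N_{|\pi|}$. The component of $\nu_\sigma/\lambda^{|\sigma|}$ at $\pi$ is $N_{|\pi|}/2$ if $\sigma$ has two blocks, each a union of at most two blocks of $\pi$. Otherwise it is zero.
\end{proposition}
\begin{proof}
Let $r=|\pi|$. If $r\ge5$, then $\cK_r^\circ$ is an algebraic space by Lemma \ref{lem:faithful}, so $\lambda$ is nilpotent on it and $e_\pi=0$. If $r\le4$, then $\cK_r^\circ$ is open in a quotient $[V/\Gm]$ of a linear representation, with the Hodge bundle as a generating character. This is due to Lekili--Polishchuk \cite[Proposition 1.1.5, Theorem 1.4.2]{LP}, and is recalled in \cite[\S2]{BDL1}. So $\CH^*(\cK_r^\circ)$ is generated by $\lambda$, and the factor $e_\pi A$ is a cyclic group generated by $e_\pi$. By Corollary \ref{cor:detect}(2), $\tau$ is injective on this factor.

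By \eqref{eq:tau},
\begin{equation}\label{eq:taueps}
\tau(\epsilon_\pi)=(-1)^{n-r}\int_{\cK_r}\lambda^r=\begin{cases}(-1)^{n-1}/24&r=1,\\0&r\ge2.\end{cases}
\end{equation}
The M\"obius function of the lattice of partitions of an $r$-element set is $(-1)^{r-1}(r-1)!$. Inversion therefore gives $\tau(e_\pi)=(-1)^{n-r}(r-1)!/24$, which has order $N_r$.

If $\sigma$ has at least three blocks, then $\nu_\sigma$ is supported where the stabilizers are trivial, so it is killed by a power of $\lambda$. Let $\sigma$ have two blocks. The product $\nu_\sigma[\Delta_\pi]$ is zero unless $\pi\le\sigma$. In that case it is the class of an $(r-2)$-dimensional locus on which $\lambda$ is torsion. For $\pi=\sigma$ this locus is one point with stabilizer of order two. Hence $\tau(\epsilon_\pi\nu_\sigma/\lambda^2)$ is $1/2$ for $\pi=\sigma$, and zero otherwise.

By M\"obius inversion, $\tau(e_\pi\nu_\sigma/\lambda^2)$ vanishes unless $\pi\le\sigma$. If the two blocks of $\sigma$ contain $r'$ and $r''$ blocks of $\pi$, it equals $(r'-1)!(r''-1)!/2$ modulo $\ZZ$. This is $1/2$ when $r',r''\le2$, and zero otherwise.
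\end{proof}

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:gen} and \S\ref{sec:strata}, the classes $\lambda$, $D_S$ and $\nu_\sigma$ generate the ring. By Corollary \ref{cor:detect}, a polynomial in these classes vanishes if and only if it vanishes rationally and after inverting $\lambda$. By part (1) of that corollary, the first condition defines $I_\QQ$. Here powers of $\lambda$ need not be tested separately, since $\lambda$ times a stratum is rationally a combination of strata.

For the second condition, we use Lemma \ref{lem:split}. The spaces $\overline M_{0,l}$ satisfy the K\"unneth formula for Chow groups with any other factor \cite{Keel}. So Proposition \ref{prop:A} identifies $\CH^*(U_\pi)[\lambda^{-1}]$ with $R_\pi$ if $|\pi|\le4$, and with zero otherwise.

It remains to see that restriction to $U_\pi$ is $\rho_\pi$. The divisor $D_S$ misses $U_\pi$ unless $S$ lies in a block $B$. If $S\subsetneq B$, it cuts out the corresponding boundary divisor of $\overline M_{0,B\cup\{\bullet\}}$. If $S=B$, it restricts to its normal class $-\lambda-\psi_\bullet$. The locus defining $\nu_\sigma$ misses $U_\pi$ unless $\pi$ refines $\sigma$. In that case it meets $U_\pi$ transversally in the preimage of the corresponding locus of $\cK_r^\circ$, whose class is given by Proposition \ref{prop:A}.
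\end{proof}

The same argument shows that a class on $\cK_n$ vanishes if and only if it vanishes rationally and in the ring of Proposition \ref{prop:A}.

\begin{example}
On $\cK_4$ we have the integral relation
\[
6\sum d_{ab}d_{cd}-6\sum d_{ab}d_{bc}-\sum\nu_{ab|cd}+6\lambda^2=0.
\]
The three sums run over the $3$ pairings, the $4$ triples and the $3$ pairings of the markings. Rationally $\lambda^2=0$, and twice the expression is the pushforward of Getzler's relation. After division by $\lambda^2$, its values at partitions of types $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$ are
\[
18-24+6,\qquad -6+6,\qquad 6-12+6,\qquad -6+6,\qquad -6+6.
\]
All of them vanish.
\end{example}

\section{The torsion subgroups}\label{sec:torsion}

\subsection{Intermediate blow-ups}
The following is the analogue of Li's decomposition for Fulton--MacPherson spaces \cite{Li}. Define a power series $f(x,t)$ and integers $c_{n,r,i}$ by
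\[
f=x+\sum_{s\ge3}(t+\dots+t^{s-2})\frac{f^s}{s!},\qquad \frac{f^r}{r!}=\sum_{n,i}c_{n,r,i}\,t^i\frac{x^n}{n!}.
\]

\begin{proposition}\label{prop:tower}
We have $\CH^j(\Mbar_{1,n})\cong\bigoplus_{r,i}\CH^{j-i}(\cK_r)^{\oplus c_{n,r,i}}$.
\end{proposition}
\begin{proof}
Fix Hassett weights. A \emph{nest} is a family of sets of markings, each of total weight greater than one, in which any two members are nested or disjoint. Together with the singletons it forms a forest. Let $r$ be the number of trees of this forest, and let $c(S)$ be the number of children of a member $S$. We claim that the Chow group of the Hassett space is the sum, over all nests and all choices of integers $1\le i_S\le c(S)-2$, of $\CH^*(\cK_r)$ shifted by $\sum i_S$.

We use induction on $n$ and on the number of sets of weight greater than one. If there is no such set, the space is $\cK_n$. Otherwise, make the weights generic and lower them across a single wall, given by a set $S$. The reduction morphism is the blow-up of the diagonal on which $S$ collides \cite[\S4]{Hassett}. This diagonal has codimension $|S|-1$, and it is the Hassett space in which $S$ is merged to one marking. The blow-up formula adds copies of its Chow group, shifted by $1,\dots,|S|-2$. These account exactly for the nests that contain $S$, which proves the claim.

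When all weights are one, $f$ enumerates the trees with their shifts, and $f^r/r!$ enumerates the forests with $r$ trees.
\end{proof}

From now on $n\le10$, $m=n-1$, the markings are $0,\dots,m$, and $A=A(\cK_n)$. By Corollary \ref{cor:detect}, the torsion subgroup of $\CH^j(\cK_n)$ is $A_{n-j}^\perp$, which is dual to $A/A_{n-j}$. By Proposition \ref{prop:A}, only the primes $2$ and $3$ occur.

Put $\epsilon_{ab}=-d_{ab}/\lambda$, the indicator function of the partitions in which $a$ and $b$ share a block. Let $A'_i$ be the group of polynomials of degree at most $i$ in the $\epsilon_{ab}$. For nonempty $S\subset\{1,\dots,m\}$, put $\beta_S=\nu_{S|S^c}/\lambda^2$, an element of order two. Propositions \ref{prop:gen} and \ref{prop:A} give
\begin{equation}\label{eq:Ai}
A_i=A'_i+\sum_S\beta_SA'_{i-2}.
\end{equation}

\subsection{The $3$-torsion}\label{sec:three}
A vector $x\in\FF_3^m$, extended by $x_0=0$, partitions the markings according to its values. This identifies $A/3A$ with the even functions on $\FF_3^m$, and $\epsilon_{ab}$ with $1-(x_a-x_b)^2$. Hence $A_i$ maps onto the even polynomial functions of degree at most $2i$. The quotient by $A_{n-j}$ has a basis of monomials with exponents in $\{0,1,2\}$ and even degree greater than $2(n-j)$. Replacing each exponent $e$ by $2-e$ shows that there are $q_j$ of them.

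\subsection{Invariant functions modulo $2$}\label{sec:inv}
For the rest of the paper, $A$, $A_i$ and $A_i'$ denote the $2$-primary parts. So $A$ has a factor $\ZZ/8$ for each partition with at most two blocks, and a factor $\ZZ/4$ for each partition with three or four blocks.

Let $V=\FF_2^2$ and $G=\mathrm{GL}(V)\cong S_3$. A tuple of vectors $w_a=(x_a,y_a)\in V$ for $1\le a\le m$, extended by $w_0=0$, partitions the markings into at most four blocks. This identifies $\cF=A/2A$ with the $G$-invariant functions $V^m\to\FF_2$, and
\begin{equation}\label{eq:eps}
\epsilon_{ab}=(1+x_a+x_b)(1+y_a+y_b).
\end{equation}
Let $\cF_i$ be the image of $A_i'$ in $\cF$. It is also the image of $A_i$, since $\beta_S\in2A$. We write functions as polynomials of degree at most one in each variable.

\begin{lemma}\label{lem:inv}
The space $\cF_i$ consists of the invariant functions of degree at most $i$ in the variables $y_a$. Moreover $\dim\cF_i/\cF_{i-1}=h_i$.
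\end{lemma}
\begin{proof}
One inclusion follows from \eqref{eq:eps}. For the other, put $U=V^*$. The functions of $w_a$ split $G$-equivariantly as $\FF_2\oplus U\oplus\FF_2\epsilon_{0a}$, compatibly with the $y$-degree. Taking tensor products, it suffices to treat the multilinear invariants $(U^{\otimes s})^G$ for $s\ge1$. We will find a basis of this space that is adapted to the $y$-degree, and in which each element of degree $i$ lies in $\cF_i$.

For a set $B$ of indices, put
\[
\Gamma_B=\sum_{0\ne\ell\in U}\ \prod_{a\in B}\ell(w_a).
\]
We first claim that $\Gamma_B\in\cF_{|B|-1}$ for $B\neq\emptyset$. The indicator function of $w_a=w$, for $w\ne0$, is $1+\epsilon_{0a}+\ell(w_a)$, where $\ell$ is the nonzero form vanishing on $w$. So the indicator function of the locus where the $w_a$ with $a\in B$ all agree is
\[
\prod_{a\in B}\epsilon_{0a}+\prod_{a\in B}(1+\epsilon_{0a})+\sum_{\emptyset\ne B'\subset B}\Gamma_{B'}\prod_{a\in B\setminus B'}(1+\epsilon_{0a}).
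\]
This function lies in $\cF_{|B|-1}$, and so does the sum of its first two terms. The claim follows by induction on $|B|$.

Note that $\Gamma_{\{a,b\}}=x_ay_b+x_by_a$ is a determinant. By the straightening law \cite{DP}, powers of the determinantal ideal filter $U^{\otimes(s-1)}$ by $G$-stable subspaces that are graded by $y$-degree. The $\kappa$-th quotient is a direct sum of $\binom{s-1}\kappa-\binom{s-1}{\kappa-1}$ copies of $\Sym^pU$, where $p=s-1-2\kappa$. Each copy is obtained by multiplying a fixed product of $\kappa$ disjoint determinants by multilinear forms in the other $p$ vectors, and passing to their images in $\Sym^pU$. So $U^{\otimes s}$ is filtered with quotients $\Sym^pU\otimes U$, whose $y$-degrees are shifted by $\kappa$.

The module $U$ is simple, projective and self-dual. Hence $\dim(\Sym^pU\otimes U)^G$ is the multiplicity of $U$ in $\Sym^pU$. Counting the eigenvalues of an element of order three shows that this is $\lceil p/3\rceil$. Put $c=xy(x+y)$. The invariants
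\begin{equation}\label{eq:basis}
c^{\,l}\sum_{0\ne\ell\in U}\ell^{\,p-3l}\otimes\ell,\qquad 0\le3l<p,
\end{equation}
have $y$-degree exactly $p-l$. These degrees are distinct, so \eqref{eq:basis} is a basis adapted to the $y$-degree.

For $|B|=3$, the image of $\Gamma_B$ in $\Sym^3U$ is $c$. Thus \eqref{eq:basis} lifts to an invariant of $U^{\otimes s}$: take the product of the $\kappa$ determinants, $l$ factors $\Gamma_B$ with $|B|=3$, and one factor $\Gamma_B$ with $|B|=p-3l+1$ that involves the last vector. By the claim, this lift lies in $\cF_{\kappa+p-l}$, and $\kappa+p-l$ is the shifted $y$-degree of \eqref{eq:basis}. Subtracting lifts along the filtration shows that they form the required basis.

The degree of a lift is $s-1-e$, where $e=\kappa+l$. For fixed $e$, the condition $3l<p$ reads $3e-s+2\le\kappa\le e$, which requires $2e\le s-2$. Summing the multiplicities over these $\kappa$ gives $\binom{s-1}e-\binom{s-1}{3e-s+1}$. Each of the other $m-s$ vectors contributes $1$ or $\epsilon_{0a}$, hence a factor $1+t$. This is the formula for $h_i$.
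\end{proof}

\subsection{The $2$-torsion}
We need the intersection form on the diagonals of a power of an elliptic curve. Let $\cN$ be the subring of the integral exterior algebra on $x_1,y_1,\dots,x_m,y_m$ generated by the classes $(x_a-x_b)(y_a-y_b)$, where $x_0=y_0=0$. We give these classes degree one and identify $\cN^m$ with $\ZZ$.

For a polynomial $\gamma$ of degree at most $i$ in the $\epsilon_{ab}$, let $[\gamma]\in\cN^i$ be obtained by substituting these classes in its part of degree $i$. A product of $m$ of the classes is $1$ if the pairs $ab$ form a spanning tree, and is $0$ otherwise. So \eqref{eq:taueps} gives an element $\zeta\in\QQ/\ZZ$ of order $8$ such that
\begin{equation}\label{eq:int}
\tau(\gamma\gamma')=([\gamma]\cdot[\gamma'])\,\zeta\qquad\text{for }\gamma\in A_i',\ \gamma'\in A'_{m-i}.
\end{equation}
In particular $A'_i$ is orthogonal to $A'_{m-i-1}$.

\begin{lemma}\label{lem:N}
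The ring $\cN$ is a direct summand of the exterior algebra as an abelian group. The image of $\cN^i\to\Hom(\cN^{m-i},\ZZ/4)$ has order $4^{\binom mi}2^{g_i}$.
\end{lemma}
\begin{proof}
The ring is generated by $p_a=x_ay_a$ and $\omega_{ab}=x_ay_b+x_by_a$. For distinct indices,
\begin{gather*}
p_a^2=p_a\omega_{ab}=0,\qquad\omega_{ab}^2=-2p_ap_b,\qquad\omega_{ab}\omega_{ac}=-p_a\omega_{bc},\\
\omega_{ab}\omega_{cd}+\omega_{ac}\omega_{bd}+\omega_{ad}\omega_{bc}=0.
\end{gather*}
So $\cN$ is spanned by the products $p_J\omega_\mu$, where $\mu$ is a perfect matching of a set $I$ disjoint from $J$. The last relation reduces this to noncrossing matchings. Those products have distinct lexicographic leading monomials, with coefficients $\pm1$. This proves the first claim.

Two products $p_J\omega_\mu$ and $p_{J'}\omega_{\mu'}$ pair to zero unless $I'=I$ and $J'$ is the complement of $I\cup J$. In that case they pair to $\pm2^z$, where $z$ is the number of cycles of $\mu\cup\mu'$. Modulo $4$, the pairing therefore has $\binom mi$ unit blocks with $I=\emptyset$. For each $e\ge1$ it has $\binom m{2e}\binom{m-2e}{i-e}$ further blocks, with $|I|=2e$. Each of these is twice the matrix that records whether two perfect matchings of $2e$ points form a single cycle. Cygan, Kratsch and Nederlof proved that this matrix has rank $2^{e-1}$ over $\FF_2$ \cite{CKN}.
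\end{proof}

Put $\bar A=A/A[2]$, where $A[2]$ is the subgroup killed by $2$, and write a bar for images in $\bar A$. The pairing $2\tau$ descends to $\bar A$. Since $A[2]\subset2A$, we still have $\bar A/2\bar A=\cF$.

For $J\subset\{1,\dots,m\}$, put $\theta_J=\prod_{a\in J}(1-\epsilon_{0a})$. The group $2\bar A$ is supported on the partitions with at most two blocks, and the elements $2\theta_J$ form an $\FF_2$-basis of it. By \eqref{eq:int} and idempotence, $\tau(\theta_J\prod_{a\in I}\epsilon_{0a})$ is $\pm\zeta$ if $I$ is the complement of $J$, and is zero otherwise. Hence
\begin{equation}\label{eq:two}
2\bar A\cap(\bar A'_{m-i-1})^\perp=\langle2\theta_J:|J|\le i\rangle=2\bar A\cap\bar A'_i,
\end{equation}
and so
\begin{equation}\label{eq:order}
\log_2|\bar A_i'|=\sum_{l\le i}\left(h_l+\binom ml\right).
\end{equation}

\begin{lemma}\label{lem:Theta}
Let $\Theta=A_{n-j}^\perp$. Then $\bar\Theta=\{\gamma\in\bar A'_{j-1}:2\tau(\gamma A'_{n-j})=0\}$.
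\end{lemma}
\begin{proof}
Let $x\in\FF_2^m$ be the indicator vector of a nonempty set $S$. The partitions in the support of $\beta_S$ are those of the tuples $(x,y)$, and they correspond bijectively to $y\in\FF_2^m/\langle x\rangle$. By Proposition \ref{prop:A},
\[
\tau(\alpha\beta_S\gamma)=\frac12\sum_{y\in\FF_2^m/\langle x\rangle}\alpha(x,y)\gamma(x,y).
\]
By \eqref{eq:eps}, the functions $\gamma(x,\cdot)$ with $\gamma\in A'_i$ are all the polynomials of degree at most $i$ on this space, which has dimension $m-1$. On $\FF_2^d$, the orthogonal complement of the polynomials of degree at most $i$ consists of those of degree at most $d-i-1$. Therefore
\begin{equation}\label{eq:RM}
\alpha\perp\beta_SA'_{n-j-2}\quad\Longleftrightarrow\quad\alpha(x,\cdot)\bmod2\text{ has degree at most }j-1.
\end{equation}
The same calculation applies to $x=0$, with $4\in A$ in place of $\beta_S$. It shows that $\alpha(0,\cdot)$ has degree at most $j-2$ modulo $2$ whenever $\alpha\perp A'_{n-j}$.

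Let $\alpha\in\Theta$. By \eqref{eq:Ai}, \eqref{eq:RM} and Lemma \ref{lem:inv}, its reduction modulo $2$ lies in $\cF_{j-1}$. So $\bar\alpha=\gamma+\eta$ with $\gamma\in\bar A'_{j-1}$ and $\eta\in2\bar A$. Both $\bar\alpha$ and $\gamma$ are orthogonal to $\bar A'_{m-j}$, so $\eta\in\bar A'_{j-1}$ by \eqref{eq:two}. This proves one inclusion.

Conversely, let $\gamma\in A'_{j-1}$ satisfy $2\tau(\gamma A'_{n-j})=0$. We claim that $\tau(\gamma\gamma')=0$ for all $\gamma'\in A'_{n-j}\cap2A$. By \eqref{eq:eps}, the reduction of $[\gamma']$ modulo $2$ is the part of total degree $2(n-j)$ of the function $\gamma'\bmod2$, which is zero. By Lemma \ref{lem:N}, $[\gamma']=2[\gamma'']$ for some $\gamma''\in A'_{n-j}$. Since $(j-1)+(n-j)=m$, formula \eqref{eq:int} gives $\tau(\gamma\gamma')=2\tau(\gamma\gamma'')=0$.

Thus $\tau(\gamma\,\cdot)$ on $A'_{n-j}$ factors through $\cF_{n-j}$, and we may extend it to $A/2A$. The pairing $\tau$ is perfect, so the extension is $\tau(\eta\,\cdot)$ for some $\eta\in A[2]$. Then $\gamma-\eta$ is orthogonal to $A'_{n-j}$. It is congruent to $\gamma$ modulo $2A$, so it also satisfies \eqref{eq:RM} for every $S$. Hence $\gamma-\eta\in\Theta$.
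\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The $3$-primary part was found in \S\ref{sec:three}. The $2$-primary part is $\Theta$, which is killed by $8$. Write
\[
\Theta\cong(\ZZ/8)^a\oplus(\ZZ/4)^b\oplus(\ZZ/2)^c,\qquad\text{so that}\qquad\bar\Theta\cong(\ZZ/4)^a\oplus(\ZZ/2)^b.
\]
The subgroup $\Theta[2]$ is dual to $\cF/\cF_{n-j}$. By Lemma \ref{lem:inv}, $a+b+c=\sum_{i>n-j}h_i$.

By Lemma \ref{lem:Theta}, $\bar\Theta$ contains $\bar A'_{j-2}$, so $2\bar\Theta$ contains $2\theta_J$ for $|J|\le j-2$. By \eqref{eq:two}, these elements span $\bar\Theta\cap2\bar A$. Hence $a=a_j$.

Finally, Lemma \ref{lem:Theta} and \eqref{eq:int} identify $\bar A'_{j-1}/\bar\Theta$ with the image in Lemma \ref{lem:N} for $i=j-1$. With \eqref{eq:order}, this gives
\[
2a+b=\sum_{i\le j-1}\left(h_i+\binom mi\right)-2\binom m{j-1}-g_{j-1}.
\]
So $b=b_j$, and then $c=c_j$.
\end{proof}

\begin{example}
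The torsion subgroup of $\CH^2(\Mbar_{1,n})$ is $\ZZ/24$ for all $n\le10$. For $n=7$, the first case not previously known, we have $(h_0,\dots,h_6)=(1,21,125,274,230,63,1)$. The multiplicities of the cyclic summands in the torsion of $\CH^j(\cK_7)$ are as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
j&2&3&4&5&6&7&\ge8\\\hline
\ZZ/8&1&7&22&42&57&63&64\\
\ZZ/4&0&35&225&504&636&651&651\\
\ZZ/2&0&22&47&22&0&0&0\\
\ZZ/3&1&22&112&253&343&364&365\\\hline
\end{array}
\]
\end{example}

\begin{thebibliography}{DLPV24}
\bibitem[AFP14]{AFP} C. Allday, M. Franz, V. Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[BDL24]{BDL1} L. Battistella, A. Di Lorenzo, \emph{Wall-crossing integral Chow rings of $\Mbar_{1,n\le4}$}, arXiv:2402.14644.
\bibitem[BDL25]{BDL2} L. Battistella, A. Di Lorenzo, \emph{Integral Chow rings of modular compactifications of $\M_{1,n\le6}$}, arXiv:2505.04587.
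\bibitem[Bel98]{Belorousski} P. Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, Ph.D. thesis, University of Chicago, 1998.
\bibitem[Ber17]{Bergh} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017).
\bibitem[BR19]{BR} D. Bergh, D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.
\bibitem[BB73]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[Bis23]{Bishop1} E. Bishop, \emph{The integral Chow ring of $\M_{1,n}$ for $n=3,\dots,10$}, arXiv:2311.11408.
\bibitem[Bis24]{Bishop2} E. Bishop, \emph{The integral Chow ring of $\Mbar_{1,3}$}, arXiv:2402.05020.
\bibitem[Bro05]{Brosnan} P. Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005).
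\bibitem[CSW10]{CSW} H. E. A. Campbell, R. J. Shank, D. L. Wehlau, \emph{Vector invariants for the two-dimensional modular representation of a cyclic group of prime order}, Adv. Math. 225 (2010).
\bibitem[CL24]{CL} S. Canning, H. Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, J. Eur. Math. Soc. (2024).
\bibitem[CKN18]{CKN} M. Cygan, S. Kratsch, J. Nederlof, \emph{Fast Hamiltonicity checking via bases of perfect matchings}, J. ACM 65 (2018).
\bibitem[DP76]{DP} C. De Concini, C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).
\bibitem[DLPV24]{DLPV} A. Di Lorenzo, M. Pernice, A. Vistoli, \emph{Stable cuspidal curves and the integral Chow ring of $\Mbar_{2,1}$}, Geom. Topol. 28 (2024).
\bibitem[EG98]{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[Get97]{Getzler} E. Getzler, \emph{Intersection theory on $\Mbar_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. 10 (1997).
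\bibitem[Get98]{Getzler2} E. Getzler, \emph{The semi-classical approximation for modular operads}, Comm. Math. Phys. 194 (1998).
\bibitem[Has03]{Hassett} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).
\bibitem[Hes81]{Hesselink} W. Hesselink, \emph{Concentration under actions of algebraic groups}, Lecture Notes in Math. 867 (1981).
\bibitem[Inc22]{Inchiostro} G. Inchiostro, \emph{Moduli of genus one curves with two marked points as a weighted blow-up}, Math. Z. 302 (2022).
\bibitem[Kee92]{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).
\bibitem[LP19]{LP} Y. Lekili, A. Polishchuk, \emph{A modular compactification of $\M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. 755 (2019).
\bibitem[Li09]{Li} L. Li, \emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful compactifications}, Michigan Math. J. 58 (2009).
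\bibitem[New25]{Newman} W. C. Newman, \emph{The first higher Chow groups of $\M_{1,n}$ for $n\le4$}, arXiv:2508.20264.
\bibitem[Pag13]{Pagani} N. Pagani, \emph{Chen--Ruan cohomology of $\M_{1,n}$ and $\Mbar_{1,n}$}, Ann. Inst. Fourier 63 (2013).
\bibitem[Pet14]{Petersen} D. Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. 163 (2014).
\bibitem[Roi72]{Roitman} A. A. Roitman, \emph{Rational equivalence of zero-cycles}, Math. USSR-Sb. 18 (1972).
\bibitem[Tot16]{Totaro} B. Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).
\end{thebibliography}

\end{document}
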